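\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{main}{Main theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eye}{\mathrm{Id}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dis}{\mathsf{d}}

\title[The fuzzy Landau equation: a short proof]{The fuzzy Landau equation: a short proof of global well-posedness and of the Fisher information estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
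Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi proved that the Landau equation with spatially delocalized collisions has unique global smooth solutions for $\gamma\in(-\sqrt8,0]$, and that for $\gamma\le-2$ its Fisher information grows at most exponentially. We give a short, self-contained proof of both statements. A computation on the sphere compares the growth of the Fisher information with the entropy dissipation, Hardy's inequality bounds the singular part of the drift, and one weighted $L^2$ estimate gives both regularity and uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is not known whether large, localized, smooth solutions of the inhomogeneous Landau equation with soft potentials stay smooth. The question can be answered if particles are allowed to collide at a distance. The resulting \emph{fuzzy Landau equation}, for a density $f\ge0$ of $z=(x,v)\in\R^3\times\R^3$, is
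\begin{equation}\label{eq}
\pa_tf+v\cdot\na_xf=Q(f,f),
\end{equation}
where
\begin{gather*}
Q(g,h):=\Div_vJ(g,h),\qquad J(g,h):=A[g]\na_vh-b[g]h,\qquad b[g]:=\Div_vA[g],\\
A[g](z):=\int_{\R^6}\kappa(x-y)N(v-w)g(y,w)\,dy\,dw,\qquad N(v):=\alpha(|v|)\big(|v|^2\eye-v\otimes v\big).
\end{gather*}
The spatial kernel $\kappa$ is positive, even and locally Lipschitz, and $\alpha(r)=r^\gamma$ unless stated otherwise. We write $\rho_0$ for the conserved mass, and
\[
I(f):=\int\frac{|\na_xf|^2+|\na_vf|^2}{f}\,dz,\qquad \HH(f):=\int f\ln f\,dz
\]
for the Fisher information and the entropy. Our purpose is to give a simpler proof of the following result of Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ}.

\begin{main}\leavevmode
\begin{itemize}
\item \emph{(A priori estimate)} Let $\gamma\in(-\sqrt8,-2]$ and suppose that
\begin{equation}\label{c0}
\kappa\,|\na\ln\kappa|^{-\gamma}\le c_0 .
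\end{equation}
Then $e^{-\delta t}I(f(t))$ is nonincreasing along every smooth solution of \eqref{eq}, where
\[
\delta=1+c_0\rho_0(8-\gamma^2)^{1+\gamma/2}.
\]
\item \emph{(Global well-posedness)} Let $\gamma\in[-\sqrt8,0]$ and $\kappa(x)=\bk x^{-\lambda}$ with $\lambda\ge0$. For every datum as in Section~\ref{s:data}, equation \eqref{eq} has a unique global solution. This solution keeps the weighted Sobolev regularity of the datum, and it is $C^\infty$ if the datum is a Schwartz function.
\end{itemize}
\end{main}

The detailed statements are Theorems~\ref{t:fisher} and~\ref{t:gwp}, which correspond to \cite[Theorems 3.1 and 6.1]{GGPTZ}. The explicit $\delta$ and the endpoint $\gamma=-\sqrt8$ are by-products of the proof. An auxiliary bound on $\pa_tf$ in \cite[Theorem 6.1]{GGPTZ} needs a different weight when $\gamma>-2$; see Remark~\ref{r:dt}.

\medskip
\noindent\textbf{Literature review.}
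Duong and He studied the variational structure of \eqref{eq} and constructed $H$-solutions \cite{DH1,DH2}. Caja-Lopez \cite{CL} proved conditional uniqueness of weak solutions by optimal transport. To our knowledge, the only earlier proof of the main theorem is that of \cite{GGPTZ}. It builds on the theorem of Guillen and Silvestre \cite{GS} that the Fisher information decreases along the homogeneous Landau equation. That theorem was extended to several species by Junn\'e, Winter and Yolda\c s \cite{JWY} and by Zhu \cite{Zhu}, and the threshold $-\sqrt8$ also appears in \cite{JWY}.

In \cite{GGPTZ} the Fisher information is differentiated separately in $x$ and in $v$, through commutators of vector fields. Then $f$ is bounded in every $L^p$, and afterwards in $L^\infty$. This is done by one argument for $\gamma>-2$ and by another, based on an $\eps$-Poincar\'e inequality, for $\gamma\le-2$. The $L^\infty$ bound controls the coefficients, and the $x$- and $v$-derivatives are then estimated in turn.

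\medskip
The present proof uses neither the commutators, nor the $L^p$ and $L^\infty$ bounds, nor the $\eps$-Poincar\'e inequality, and it treats moderately and very soft potentials together. It has three steps.
\begin{enumerate}
\item For a pair of particles, the collision operator is a spherical Laplacian times a coefficient that is constant on each sphere. Positions and the remaining velocity variables are parameters, and one completed square handles them all. What is left over is a multiple of the density of entropy dissipation (Lemma~\ref{l:key}).
\item By the inequalities of Hardy and H\"older, the Fisher information bounds the singular part of $b[f]$ \emph{pointwise} by the square root of the ellipticity weight (Lemma~\ref{l:coef}). The drift can then be absorbed by Cauchy--Schwarz.
\item The solution, its derivatives and the difference of two solutions obey linear equations of the same form. One energy estimate covers all three (Lemma~\ref{l:energy}).
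\end{enumerate}

Several ideas are borrowed. The doubling of variables, the polar coordinates and the reduction to the Bakry--\'Emery inequality \cite{BE} come from \cite{GS}. Their use for \eqref{eq}, the ellipticity weight, the loss of two powers of weight per derivative and, up to details, the regularization come from \cite{GGPTZ}. Adding entropy to Fisher information is a standard device of hypocoercivity \cite{V}. Fisher information is used to control singular interactions in \cite{FH}, and Hardy's inequality is applied to an isotropic Landau equation in \cite{GG}. The coercivity argument follows \cite{DV}, and splitting the kernel near its singularity is classical (see e.g.\ \cite{Guo}). Apart from textbook facts, everything that we use is proved below.

\subsection{Assumptions on the initial data}\label{s:data}
Let $\bk z:=(1+|z|^2)^{1/2}$ and
\[
\|g\|_p:=\|\bk z^pg\|_{L^2(\R^6)},\qquad M_p(g):=\int\bk z^p|g|\,dz,\qquad
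\Gamma:=\max\{2,|\gamma|\},\qquad m:=\frac{\lambda+\Gamma}{3-\Gamma}.
\]
Fix an integer $s\ge2$ and exponents $p_0,\dots,p_s$ with
\begin{equation}\label{pk}
p_0>\lambda+7,\qquad p_{k-1}\ge p_k+2,\qquad p_s\ge\lambda+3+|\gamma|.
\end{equation}
We assume that $f_{in}\ge0$ has mass $\rho_0>0$ and that
\begin{equation}\label{data}
\mathcal N(f_{in}):=M_m(f_{in})+\sum_{k=0}^s\|D^kf_{in}\|_{p_k}<\infty .
\end{equation}

This includes all the data of \cite{GGPTZ}. There $p_k=2(s_0+s-k)$ with $2s_0\ge3\lambda+3+|\gamma|$, and $f_{in}$ is bounded with a finite moment of order greater than
\[
\max\Big\{3\lambda+15,\ \frac{3|\gamma|}{3+\gamma},\ \frac{6\lambda+8|\gamma|-16}{3(3+\gamma)}\Big\}\ge m.
\]
These exponents satisfy \eqref{pk} unless $\lambda=0$ and $p_0=7$. In that case $p_0$ can be raised to $15/2$, because $\|f_{in}\|_{15/2}^2\le\|f_{in}\|_{L^\infty}M_{15}(f_{in})$.

\subsection{Notation}
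We write $z^*=(y,w)$ and $g^*=g(z^*)$. Without a subscript, $\na$, $\Delta$ and $D^k$ act in all variables except time. We set $|\na f|^2/f=0$ on $\{f=0\}$. We fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We will use the nondivergence form
\begin{equation}\label{nondiv}
Q(g,h)=A[g]:D_v^2h-(\Div_vb[g])\,h .
\end{equation}

A \emph{smooth solution} is a nonnegative classical solution whose $z$-derivatives of order at most three are continuous and $O(\bk z^{-12})$ on $[0,T]\times\R^6$. This makes explicit the standing assumption of \cite{GGPTZ} that solutions are regular enough for the computations. No lower bound on $f$ is required. A \emph{Schwartz solution} is a nonnegative solution in $C^1([0,T];\mathcal S(\R^6))$.

\subsection{Organization of the paper}
Section~\ref{s:apriori} bounds the moments and the coefficients. Section~\ref{s:fisher} treats the Fisher information and Section~\ref{s:reg} the Sobolev norms. Existence and uniqueness are proved in Section~\ref{s:gwp}. The appendix proves two known functional inequalities.

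\section{A priori estimates: moments and coercivity}\label{s:apriori}

In Sections~\ref{s:apriori}, \ref{s:reg} and~\ref{s:gwp}, $\kappa=\bk x^{-\lambda}$ and $\gamma\in[-\sqrt8,0]$. We treat \eqref{eq} together with its regularization. For $\eps\in[0,1]$ consider
\begin{equation}\label{eqe}
\pa_tf+V\cdot\na_xf=\eps\Delta f+Q(f,f),\qquad V(v):=\frac v{\bk{\eps v}},
\end{equation}
where $Q$ is built from
\begin{equation}\label{alpha}
\alpha(r):=(\eps^2+r^2)^{\gamma/2}\bk{\eps r}^{-\Gamma-\gamma}.
\end{equation}
The case $\eps=0$ is \eqref{eq}. Constants may depend on $\gamma$, $\lambda$ and the orders of the weights and derivatives, but not on $\eps$ unless this is indicated.

The field $V$ is $1$-Lipschitz, and its derivatives of each positive order are bounded uniformly in $\eps$. Direct differentiation gives
\[
\alpha\le r^\gamma,\qquad-\Gamma\le\frac{r\alpha'}\alpha\le0,\qquad \Div N=-2\alpha v,\qquad|D^jN|\le C|v|^{2-j}\alpha,\qquad|D^j\kappa|\le C\kappa .
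\]
The ellipticity weight is
\[
\omega(z):=\bk x^{-\lambda}\alpha(\bk v),\qquad\text{so that}\qquad c\bk x^{-\lambda}\bk v^{-\Gamma}\le\omega\le1,
\]
and we measure dissipation by
\[
[g]_p:=\|\omega^{1/2}\na_vg\|_p .
\]
Peetre's inequality says that $\bk{v-w}/\bk v$ and its reciprocal are at most $\sqrt2\bk w$. Since $\psi(r)=r^2\alpha(r)$ satisfies $|r\psi'|\le2\psi$, and since $\kappa\le1$, it gives
\begin{align}
\bk{v-w}^2\omega(z-z^*)&\le C\bk v^2\omega(z)\bk{z^*}^{\lambda+2},\label{P1}\\
\kappa(x-y)&\le C(\omega/\omega^*)^q\qquad\text{if }|v-w|\le1\text{ and }0\le q\le1.\label{P2}
\end{align}

The Fisher information enters the regularity theory only through Hardy's inequality $\int_{\R^3}|v-w|^{-2}\phi(w)^2\,dw\le4\int_{\R^3}|\na\phi|^2$. Applied to $\phi=\sqrt{f(y,\cdot)}$ and integrated in $y$, it reads
\begin{equation}\label{hardy}
\sup_v\int\frac{f^*}{|v-w|^2}\,dz^*\le I(f).
\end{equation}

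\subsection{Moments}

\begin{lemma}\label{l:mom}
A Schwartz solution of \eqref{eqe} satisfies $M_2(f(t))\le e^{13t}M_2(f(0))$. If moreover $\gamma=0$, or $I(f)\le K$ on $[0,T]$, then on $[0,T]$
\[
|A[f]|\le C\bk v^2,\qquad M_m(f(t))\le CM_m(f(0)),
\]
where $C$ depends on $T$, $K$ and $M_2(f(0))$.
\end{lemma}

\begin{proof}
Since $\kappa$ is even and $N(v)v=0$, exchanging $z$ and $z^*$ gives $\int|v|^2Q(f,f)=0$. Hence $\frac d{dt}M_2=\int f\,(2V\cdot x+12\eps)\le13M_2$. Next,
\[
|N(v)|\le C(\bk v^2+|v|^{-2}),\qquad|\Div N(v)|\le C(\bk v+|v|^{-2}),
\]
and the singular terms can be omitted if $\gamma=0$. By \eqref{hardy}, $|A[f]|\le C\bk v^2$ and $|b[f]|\le C\bk v$. Therefore
\[
\frac d{dt}M_m=\int f\,\big(V\cdot\na_x+\eps\Delta+A[f]:D_v^2+2b[f]\cdot\na_v\big)\bk z^m\le CM_m.\qedhere
\]
\end{proof}

\subsection{Bounds for the coefficients}
Given $\eta\in(0,1]$, split $N=N_1+N_2$ with $N_1:=\chi(|v|/\eta)N$. Split $A=A_1+A_2$ accordingly, and let $b_i:=\Div_vA_i$. With the choice $\eta=1$, define
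\[
\beta(g):=\|\omega^{-1/2}b_1[g]\|_{L^\infty}.
\]

\begin{lemma}\label{l:coef}
\emph{(i)} Let $f\ge0$ and $\eta=1$. Then $|b_2[f]|\le CM_2(f)\bk v$, $|\Div_vb_2[f]|\le CM_2(f)$, and
\[
\beta(f)\le C\,I(f)^{\frac{\Gamma-1}2}M_m(f)^{\frac{3-\Gamma}2}.
\]
If $\gamma=0$, then also $\beta(f)\le CM_m(f)$.

\emph{(ii)} For $g$ of any sign, $\beta(g)\le C[g]_{\lambda+5}$. For every multi-index $\nu$ and every $\eta\in(0,1]$,
\begin{align}
|\pa^\nu A[g]|&\le C\omega\bk v^2\big(\|\pa^\nu g\|_{\lambda+3}+M_{\lambda+2}(g)\big),\label{Abound}\\
|\pa^\nu b[g]|&\le\omega^{1/2}\bk v^2\big(C\eta^{1/2}[\pa^\nu g]_{\lambda+3}+C_\eta M_{\lambda+2}(g)\big).\label{bbound}
\end{align}
\end{lemma}

\begin{proof}
(i) The bounds on $b_2$ follow from $|D^jN_2|\le C_\eta\bk v^{2-j}\alpha(\bk v)$ and $\alpha(\bk v)\le1$. By \eqref{P2},
\[
|b_1[f]|\le C\omega^{1/2}\int_{|v-w|\le1}|v-w|^{\gamma+1}(\omega^*)^{-1/2}f^*\,dz^*.
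\]
If $\gamma=0$, the integral is at most $CM_m(f)$. In general, bound $|v-w|^{\gamma+1}$ by $|v-w|^{1-\Gamma}$. By H\"older's inequality, the integral is at most
\[
\Big(\int\frac{f^*}{|v-w|^2}\,dz^*\Big)^{\frac{\Gamma-1}2}\Big(\int\omega^{-\frac1{3-\Gamma}}f\,dz\Big)^{\frac{3-\Gamma}2}.
\]
Now use \eqref{hardy} and $\omega^{-1/(3-\Gamma)}\le C\bk z^m$.

(ii) In the far part we put all derivatives on the kernel. By \eqref{P1},
\[
|\pa^\nu A_2[g]|+|\pa^\nu b_2[g]|\le C_\eta\,\omega\bk v^2M_{\lambda+2}(g).
\]
In the near part we put all derivatives on $g$. Since $|N_1(v)|\le C|v|^{-1}\mathbf 1_{|v|\le\eta}$, the function $\bk y^{-2}N_1(v-w)$ has norm at most $C\eta^{1/2}$ in $L^2(dz^*)$. On its support, for $j\in\{0,2\}$,
\[
1/\omega^*\le C\bk y^\lambda\bk w^3\le C\bk v^j\bk y^{-2}\bk{z^*}^{\lambda+5-j}.
\]
So \eqref{P2} and Cauchy--Schwarz give
\[
|A_1[h]|\le C\eta^{1/2}\omega^q\bk v^j\,\|\omega^{1-q}h\|_{\lambda+5-j}.
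\]
The choice $h=\pa^\nu g$, $q=1$, $j=2$ proves \eqref{Abound}. The components of $b_1[g]$ are sums of entries of the matrices $A_1[\pa_{v_i}g]$. Thus $h=\pa_{v_i}\pa^\nu g$ and $q=\frac12$ give \eqref{bbound} when $j=2$, and the bound on $\beta(g)$ when $j=0$ and $\nu=0$.
\end{proof}

Inequalities \eqref{Abound} and \eqref{bbound} immediately bound the flux:
\begin{equation}\label{flux}
\begin{aligned}
\|\omega^{-1/2}J(\pa^\nu g,h)\|_p^2\le{}&C\big(\|\pa^\nu g\|_{\lambda+3}^2+M_{\lambda+2}(g)^2\big)[h]_{p+2}^2\\
&+\big(C\eta\,[\pa^\nu g]_{\lambda+3}^2+C_\eta M_{\lambda+2}(g)^2\big)\|h\|_{p+2}^2 .
\end{aligned}
\end{equation}

\subsection{Coercivity}

\begin{lemma}\label{l:coer}
Let $f\ge0$ satisfy $\int f\ge1/K$ and $M_2(f)+\int f\ln_+f\le K$. Then $A[f]\ge\theta\omega\,\eye$ for some $\theta=\theta(K)>0$.
\end{lemma}

\begin{proof}
Fix $z$ and a unit vector $e$, and let $U:=\{z^*:|z^*|\le R,\ |e\times(v-w)|\ge\ell\}$. The part of the ball $\{|z^*|\le R\}$ outside $U$ has measure at most $CR^4\ell^2$. Separating the values $f\le L$ and $f>L$, where $L>1$, we get
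\[
\int_{\R^6\setminus U}f\le\frac K{R^2}+\frac K{\ln L}+CLR^4\ell^2 .
\]
Choose $R$ and $L$ large and then $\ell$ small, depending only on $K$, so that this is at most $1/(2K)$. On $U$ we have $\bk{x-y}\le(1+R)\bk x$ and $|v-w|\le(1+R)\bk v$, so $\kappa(x-y)\alpha(|v-w|)\ge(1+R)^{-\lambda-\Gamma}\omega(z)$. Hence
\[
e\cdot A[f]e=\int\kappa\,\alpha\,|e\times(v-w)|^2f^*\,dz^*\ge\frac{\ell^2}{2K(1+R)^{\lambda+\Gamma}}\,\omega(z).\qedhere
\]
\end{proof}

\section{Fisher information}\label{s:fisher}

In this section the kernels in \eqref{eqe} may be more general, and $\Gamma$ denotes a constant such that $r|\alpha'(r)|\le\Gamma\alpha(r)$. The first part of the main theorem is part (i) below, with $\eps=0$, $\alpha=r^\gamma$ and $\Gamma=|\gamma|$.

\begin{theo}\label{t:fisher}
Let $f$ be a smooth solution of \eqref{eqe} with mass $\rho_0$.
\begin{enumerate}
\item[(i)] Suppose that $\alpha>0$ is locally Lipschitz on $(0,\infty)$, that $\Gamma<\sqrt8$, and that $\alpha\le r^\gamma$ and \eqref{c0} hold for some $\gamma\le-2$. Then $e^{-\delta t}I(f(t))$ is nonincreasing for $\delta=1+c_0\rho_0(8-\Gamma^2)^{1+\gamma/2}$.
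\item[(ii)] Suppose that $\kappa$, $\alpha$ and $\Gamma$ are as in Section~\ref{s:apriori}. Then
\[
\HH(f(t))\qquad\text{and}\qquad I(f(t))+\lambda^2\HH(f(t))-\int_0^tI(f(t'))\,dt'
\]
are nonincreasing.
\end{enumerate}
\end{theo}

In both cases
\begin{equation}\label{growth}
\alpha\le r^\gamma\ \text{ with }-3<\gamma\le0,\qquad\kappa+|\na\kappa|\le C\bk x^3 .
\end{equation}
Indeed, in case (i) we have $\alpha(r)\ge\alpha(1)r^{-\Gamma}$ for $r\ge1$, which forces $|\gamma|\le\Gamma$, and \eqref{c0} says that $\kappa^{1/|\gamma|}$ is Lipschitz.

Let $G:=\bk z^{-12}$. We first consider $g\in C^3(\R^6)$ such that
\begin{equation}\label{tame}
g\ge cG,\qquad|D^jg|\le CG\quad(0\le j\le3)
\end{equation}
for some $c,C>0$. The derivative of $I$ at $g$ is
\[
I'(g)h=\int\big(2\na\ln g\cdot\na h-|\na\ln g|^2h\big).
\]
The usual symmetrization gives $\int Q(g,g)\ln g=-\iint\dis_g\,dz\,dz^*$, where
\[
\dis_g:=\tfrac12\,\kappa(x-y)\,\alpha(|v-w|)\,gg^*\,\big|(v-w)\times(\na_v\ln g-\na_w\ln g^*)\big|^2
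\]
is the density of entropy dissipation.

\begin{lemma}\label{l:key}
Under \eqref{growth} and \eqref{tame},
\[
I'(g)Q(g,g)\le\iint\Big(|\na\ln\kappa(x-y)|^2-\frac{8-\Gamma^2}{|v-w|^2}\Big)\dis_g\,dz\,dz^*.
\]
\end{lemma}

\begin{proof}
As in \cite{GS}, let $F:=gg^*$, $u:=\ln F$ and
\[
\LL F:=\kappa(x-y)\,(\na_v-\na_w)\cdot\big(N(v-w)(\na_v-\na_w)F\big).
\]
The gradient of $u$ is bounded, and $|\LL F|+|\na\LL F|\le C(1+|v-w|^\gamma)\bk z^{-7}\bk{z^*}^{-7}$ is integrable on $\R^{12}$. Moreover $\LL F$ is symmetric in $(z,z^*)$, and $\int\LL F\,dz^*=Q(g,g)$. Since $\na u=(\na\ln g,\na\ln g^*)$, it follows that
\begin{equation}\label{lift}
2I'(g)Q(g,g)=\iint\big(2\na u\cdot\na\LL F-|\na u|^2\LL F\big).
\end{equation}
Write $(v-w)/\sqrt2=\varrho\sigma$ with $\varrho>0$ and $\sigma\in\Sp$. Collect the other ten coordinates in $\zeta:=(x,y,(v+w)/\sqrt2,\varrho)$. Then $\na=(\na_\zeta,\varrho^{-1}\na_\sigma)$ in an orthonormal frame, and
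\[
\LL=a(\zeta)\Delta_\sigma,\qquad a:=4\kappa\alpha,\qquad aF|\na_\sigma u|^2=2\dis_g .
\]
We integrate \eqref{lift} first over the sphere, with $\zeta$ fixed.

Let $\pa$ be the derivative in one coordinate of $\zeta$, so that $\pa F=F\pa u$. Integrating by parts on $\Sp$ and completing the square, we find that this coordinate contributes
\begin{align*}
\int_{\Sp}\Big(2\pa u\;\pa(a\Delta_\sigma F)-(\pa u)^2a\Delta_\sigma F\Big)
&=-2a\int_{\Sp}F|\na_\sigma\pa u|^2-2\pa a\int_{\Sp}F\,\na_\sigma\pa u\cdot\na_\sigma u\\
&\le\frac{(\pa a)^2}{2a}\int_{\Sp}F|\na_\sigma u|^2 .
\end{align*}
By the Bakry--\'Emery inequality (Lemma~\ref{l:BE}), the angular derivatives contribute
\[
-\frac a{\varrho^2}\int_{\Sp}\big(2\Delta_\sigma u+|\na_\sigma u|^2\big)\Delta_\sigma F\le-\frac{4a}{\varrho^2}\int_{\Sp}F|\na_\sigma u|^2 .
\]
Therefore \eqref{lift} is at most $\iint\big(\frac12|\na_\zeta\ln a|^2-4\varrho^{-2}\big)\,2\dis_g$. Finally, $|\na_\zeta\ln a|^2\le2|\na\ln\kappa|^2+\Gamma^2\varrho^{-2}$ and $2\varrho^2=|v-w|^2$.
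\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fisher}]
Suppose first that $g=f$ satisfies \eqref{tame}. Integration by parts gives $I'(g)\Delta g=-2\int g|D^2\ln g|^2\le0$ and, since $V$ is $1$-Lipschitz,
\[
I'(g)(-V\cdot\na_xg)=-2\sum_{i,j}\int\pa_{v_i}V_j\,\frac{\pa_{v_i}g\,\pa_{x_j}g}g\le I(g).
\]
Hence, with $r=|v-w|$,
\begin{equation}\label{master}
\frac d{dt}I(g)\le I(g)+\iint\Big(|\na\ln\kappa|^2-\frac{8-\Gamma^2}{r^2}\Big)\dis_g,\qquad\frac d{dt}\HH(g)\le-\iint\dis_g .
\end{equation}
In case (ii) the parenthesis is at most $\lambda^2$, and the claim follows.

In case (i) the parenthesis is positive only where $r^2>(8-\Gamma^2)|\na\ln\kappa|^{-2}$. Since $\gamma+2\le0$, at such points
\[
|\na\ln\kappa|^2\kappa\,\alpha\,r^2\le|\na\ln\kappa|^2\kappa\,r^{\gamma+2}\le c_0(8-\Gamma^2)^{1+\gamma/2}=:c_1 .
\]
Because $\int\na_vg=0$, the first double integral in \eqref{master} is then at most
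\[
\frac{c_1}2\iint gg^*|\na_v\ln g-\na_w\ln g^*|^2\le c_1\|g\|_{L^1}I(g).
\]
This proves (i).

For a general smooth solution, take $g:=f+\tau G$ with $0<\tau<1$. This function satisfies \eqref{tame}. It solves \eqref{eqe} with the extra source $\tau\RR$, where
\[
\RR:=V\cdot\na_xG-\eps\Delta G-Q(G,f)-Q(g,G).
\]
By \eqref{nondiv} and \eqref{growth}, $|\RR|+|\na\RR|\le C\bk z^5G$ uniformly in $\tau$. The source adds $\tau\int\RR(1+\ln g)=O(\tau(1+|\ln\tau|))$ to the second inequality in \eqref{master}. To the first it adds $I'(g)(\tau\RR)$. Since $|\na g|^2/g\le|\na f|^2/f+C\tau G$,
\[
|I'(g)(\tau\RR)|=\Big|\int\frac{\tau\RR}g\Big(\frac{|\na g|^2}g-2\Delta g\Big)\Big|
\le C\int\frac{\tau G}{f+\tau G}\,\bk z^5\Big(\frac{|\na f|^2}f+|\Delta f|\Big)+C\tau .
\]
The function $\bk z^5(|\na f|^2/f+|\Delta f|)$ is bounded in $L^1(\R^6)$ uniformly in time, by Cauchy--Schwarz and Lemma~\ref{l:LV} with $p=17/2$. It vanishes a.e.\ on $\{f=0\}$. By dominated convergence, both errors tend to zero in $L^1(0,T)$ as $\tau\to0$. Likewise $I(g)\to I(f)$, $\HH(g)\to\HH(f)$ and $\|g\|_{L^1}\to\rho_0$ at every time, with uniform bounds. The time-integrated inequalities therefore pass to the limit.
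\end{proof}

\section{Regularity of solutions}\label{s:reg}

\subsection{The energy estimate}
We return to the setting of Section~\ref{s:apriori}.

\begin{lemma}\label{l:energy}
Let $f\ge0$ satisfy $\theta\omega\,\eye\le A[f]\le K\bk v^2\eye$ and $M_2(f)\le K$ on $[0,T]$. Let $u\in H^1_{loc}([0,T]\times\R^6)$ solve
\[
\pa_tu+V\cdot\na_xu=\eps\Delta u+Q(f,u)+\Div_vE+S .
\]
Then, with $C=C(\theta,K,p)$,
\[
\frac d{dt}\|u\|_p^2+\theta[u]_p^2\le C\big(1+\beta(f)^2\big)\|u\|_p^2+C\|\omega^{-1/2}E\|_p^2+\|S\|_p^2
\]
in time-integrated form, provided that the right side is integrable on $[0,T]$.
\end{lemma}

\begin{proof}
Let $W:=\bk z^p\chi(|z|/R)$ with $R\ge1$, so that $|\na W|\le C\bk z^{p-1}$. Test the equation with $2W^2u$. The transport, the viscosity and the source $S$ contribute at most
\[
\int u^2\big(V\cdot\na_xW^2+2\eps|\na W|^2\big)+2\int W^2uS\le C\|u\|_p^2+\|S\|_p^2 .
\]
Set $\mathcal D:=\int\omega W^2|\na_vu|^2$. By Cauchy--Schwarz for the form $A[f]$, the diffusion contributes at most
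\[
-\frac32\int W^2A[f]\na_vu\cdot\na_vu+8\int u^2A[f]\na_vW\cdot\na_vW\le-\frac{3\theta}2\mathcal D+C\|u\|_p^2 .
\]
Split the drift with $\eta=1$. By Lemma~\ref{l:coef}(i), its far part contributes
\[
2\int u\,b_2[f]\cdot\na_v(W^2u)=\int u^2\big(b_2[f]\cdot\na_vW^2-W^2\Div_vb_2[f]\big)\le C\|u\|_p^2 .
\]
The remaining flux $\tilde E:=E-b_1[f]u$ contributes
\[
-2\int\tilde E\cdot\na_v(W^2u)\le\frac\theta2\mathcal D+C\|\omega^{-1/2}\tilde E\|_p^2+C\|u\|_p^2,
\]
and $\|\omega^{-1/2}b_1[f]u\|_p\le\beta(f)\|u\|_p$. Add these bounds, integrate in time and let $R\to\infty$.
\end{proof}

\subsection{$H^s$ regularity}

\begin{theo}\label{t:reg}
Let $f$ be a Schwartz solution of \eqref{eqe} on $[0,T]$ with mass at least $1/K$ and $\mathcal N(f(0))\le K$. There is $C=C(T,K)$ such that, for $t\in[0,T]$,
\begin{gather}
\mathcal N(f(t))+\sum_{k=0}^s\int_0^T[D^kf]_{p_k}^2\,dt'\le C,\label{reg1}\\
\sum_{k=0}^{s-2}\big\|\bk v^{-(\gamma+2)_+}D^k\pa_tf(t)\big\|_{p_{k+2}}\le C,\qquad\|f(t)\|_{L^\infty}\le C\|f(0)\|_{L^\infty}.\label{reg2}
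\end{gather}
\end{theo}

\begin{proof}
\emph{Step 1: the coefficients.} Lemma~\ref{l:mom} bounds $M_2(f)$, and Theorem~\ref{t:fisher}(ii) gives $\HH(f(t))\le\HH(f(0))\le\|f(0)\|_{L^2}^2$. Since $-f\ln f\le\bk z^2f+e^{-\bk z^2}$, it follows that $\int f|\ln f|\le C$.

If $\gamma<0$, then $p_2>3$, so $I(f(0))\le C$ by Lemma~\ref{l:LV}. Theorem~\ref{t:fisher}(ii) and Gronwall's lemma then give $I(f)\le C$ on $[0,T]$. If $\gamma=0$, no bound on $I$ is needed. In both cases Lemmas~\ref{l:mom}, \ref{l:coef}(i) and~\ref{l:coer} yield
\[
M_m(f)+\beta(f)\le C,\qquad\theta\omega\,\eye\le A[f]\le C\bk v^2\eye .
\]

\emph{Step 2: the derivatives.} For $|\mu|=k\le s$, the function $u=\pa^\mu f$ solves the equation of Lemma~\ref{l:energy} with
\[
E=\sum_{0\ne\nu\le\mu}\binom\mu\nu J(\pa^\nu f,\pa^{\mu-\nu}f),\qquad
S=-\sum_{0\ne\nu\le\mu}\binom\mu\nu\pa^\nu V\cdot\na_x\pa^{\mu-\nu}f .
\]
Let $X_k:=\sum_{|\mu|=k}\|\pa^\mu f\|_{p_k}^2$ and $Y_k:=\sum_{|\mu|=k}[\pa^\mu f]_{p_k}^2$. We have $\lambda+2\le m$, and for $1\le j\le k$ we have $\lambda+3\le p_j$ and $p_k+2\le p_{k-j}$. So Lemma~\ref{l:energy} and \eqref{flux} give
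\[
X_k'+\theta Y_k\le C\sum_{j=0}^kX_j+C\sum_{j=1}^k\Big((1+X_j)Y_{k-j}+(\eta Y_j+C_\eta)X_{k-j}\Big).
\]
For $k=0$ the last sum is empty, and Gronwall's lemma bounds $X_0$ in $L^\infty(0,T)$ and $Y_0$ in $L^1(0,T)$. Let $k\ge1$, and assume such bounds for all smaller indices. The inequality is linear in $(X_k,Y_k)$. Choosing $\eta$ so that $C\eta\sup X_0\le\theta/2$, we obtain
\[
X_k'+\frac\theta2Y_k\le C\Big(1+\sum_{j<k}Y_j\Big)(1+X_k).
\]
Gronwall's lemma closes the induction and proves \eqref{reg1}.

\emph{Step 3: consequences.} By \eqref{Abound} and \eqref{reg1}, $|D^jA[f]|\le C\bk v^{\gamma+2}$ for $j\le s$. Writing the equation with \eqref{nondiv} and using Leibniz' rule gives the first bound in \eqref{reg2}. For the second, $\Div_vb_2[f]$ is bounded by Lemma~\ref{l:coef}(i), and $|\Div_vb_1[f]|\le C\|\bk x^2D^2f\|_{L^2}\le C$ by Cauchy--Schwarz. The maximum principle, applied with \eqref{nondiv}, concludes the proof.
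\end{proof}

\section{Global well-posedness for $\gamma\in[-\sqrt8,0]$}\label{s:gwp}

In the following statement $\eps=0$, so that $[g]_p=\|\bk x^{-\lambda/2}\bk v^{\gamma/2}\na_vg\|_p$.

\begin{theo}\label{t:gwp}
Let $\gamma\in[-\sqrt8,0]$, let $\kappa=\bk x^{-\lambda}$ with $\lambda\ge0$, and let $f_{in}$ be as in Section~\ref{s:data}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a global strong solution $0\le f\in C([0,\infty);H^1(\R^6))$ with $f(0)=f_{in}$. It satisfies \eqref{reg1} and \eqref{reg2} for every $T>0$.
\item[(ii)] Let $0\le\tilde f\in H^1_{loc}([0,T]\times\R^6)$ be a distributional solution with the same datum, such that $\|\tilde f\|_{\lambda+7}\in L^\infty(0,T)$ and $[\tilde f]_{\lambda+7}\in L^2(0,T)$. Then $\tilde f=f$ on $[0,T]$.
\item[(iii)] If $f_{in}\in\mathcal S(\R^6)$, then $f\in C^\infty([0,\infty);\mathcal S(\R^6))$.
\item[(iv)] If $-\sqrt8<\gamma\le-2$, then $I(f)$ is finite and $e^{-\delta t}I(f(t))$ is nonincreasing, with $\delta$ as in the main theorem and $c_0=\lambda^{|\gamma|}$.
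\end{enumerate}
\end{theo}

\subsection{The approximate problem}
Fix $T>0$ and $\eps>0$. Let $f_{in}^\eps\in C_c^\infty$ be the mollification of $\chi(\eps|z|)^2f_{in}$ at scale $\eps$. Then $f_{in}^\eps\ge0$ and $\mathcal N(f_{in}^\eps-f_{in})\to0$ as $\eps\to0$. Neither the mass nor the $L^\infty$ norm is increased.

We use the classical solvability of linear, uniformly parabolic equations on $[0,T]\times\R^6$. Suppose that the coefficients belong to $C([0,T];C_b^j)$ for every $j$. Then the Cauchy problem with a Schwartz datum has a unique solution in $C^1([0,T];\mathcal S)$. Each seminorm of this solution is bounded in terms of the datum, $T$, the ellipticity constant and the norms of the coefficients. This is the $H^j$ theory (see e.g.\ \cite{Kr}) applied to $\bk z^pf$ for all $j$ and $p$.

Since $\eps>0$, the functions $V$ and $\kappa N$ are bounded together with all their derivatives. Start from $f_0(t):=f_{in}^\eps$ and solve successively
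\[
\pa_tf_{n+1}+V\cdot\na_xf_{n+1}=\eps\Delta f_{n+1}+Q(f_n,f_{n+1}),\qquad f_{n+1}(0)=f_{in}^\eps .
\]
Each of these linear flows preserves mass and, by the maximum principle, nonnegativity. It is therefore a contraction in $L^1$. The norms of its coefficients are controlled by $\eps$ and the mass alone, so $(f_n)$ is bounded in $C([0,T];\mathcal S)$. Duhamel's formula and \eqref{nondiv} give
\[
\|(f_{n+1}-f_n)(t)\|_{L^1}\le\int_0^t\|Q(f_n-f_{n-1},f_n)\|_{L^1}\le C_{\eps,T}\int_0^t\|f_n-f_{n-1}\|_{L^1}.
\]
Thus $(f_n)$ converges in $C([0,T];L^1)$, and by interpolation in $C([0,T];\mathcal S)$. The limit $f^\eps$ is a Schwartz solution of \eqref{eqe}.

\subsection{Proof of Theorem~\ref{t:gwp}}

\emph{Existence.} Theorem~\ref{t:reg} applies to $f^\eps$ uniformly for small $\eps$. It bounds $f^\eps$ in weighted $H^2$ and $\pa_tf^\eps$ in $L^2$. By the theorems of Rellich and Arzel\`a--Ascoli, there is $f\ge0$ such that, along a sequence $\eps\to0$,
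\[
\sup_{[0,T]}\big(\|f^\eps-f\|_{\lambda+6}+\|\na(f^\eps-f)\|_{\lambda+3}\big)\to0 .
\]
Write $A^\eps$ and $b^\eps$ for the coefficients built from \eqref{alpha}. By Cauchy--Schwarz,
\begin{equation}\label{ML2}
M_{\lambda+2}(g)\le C\|g\|_p\qquad\text{for }p>\lambda+5 .
\end{equation}
So \eqref{Abound} with $|\nu|\le1$ shows that $A^\eps[f^\eps-f]$ and $b^\eps[f^\eps-f]$ tend to zero locally uniformly. It also shows that $A^\eps[f]$ and $b^\eps[f]$ are locally bounded, uniformly in $\eps$. They converge a.e.\ to $A[f]$ and $b[f]$ by dominated convergence. Hence the fluxes converge in $L^1_{loc}$, and $f$ solves \eqref{eq} on $[0,T]$.

The weights $\omega$ converge locally uniformly, so \eqref{reg1} and \eqref{reg2} pass to the limit by weak lower semicontinuity. In particular $\pa_tf$ and $D^2f$ lie in $L^\infty(0,T;L^2)$, and the equation holds a.e.

\emph{Uniqueness.} Now $\eps=0$. By \eqref{flux} and \eqref{ML2}, $\|J(\tilde f,\tilde f)\|_{\lambda+5}\in L^2(0,T)$. Thus $J(\tilde f,\tilde f)$ and $v\tilde f$ are integrable, and $\tilde f$ conserves mass. Since $\tilde f\ln_+\tilde f\le\tilde f^2$, Lemmas~\ref{l:coer} and~\ref{l:coef}(ii) give
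\[
\theta\omega\,\eye\le A[\tilde f]\le C\bk v^2\eye,\qquad\beta(\tilde f)\in L^2(0,T).
\]
The difference $u:=\tilde f-f$ solves
\[
\pa_tu+v\cdot\na_xu=Q(\tilde f,u)+\Div_vJ(u,f),\qquad u(0)=0 .
\]
Let $p:=\min\{p_0-2,\lambda+7\}>\lambda+5$. By \eqref{flux}, \eqref{ML2} and \eqref{reg1},
\[
\|\omega^{-1/2}J(u,f)\|_p^2\le C\eta\,[u]_p^2+C_\eta\big(1+[f]_{p_0}^2\big)\|u\|_p^2 .
\]
For small $\eta$, Lemma~\ref{l:energy} therefore gives
\[
\frac d{dt}\|u\|_p^2\le C\big(1+\beta(\tilde f)^2+[f]_{p_0}^2\big)\|u\|_p^2 .
\]
The coefficient is integrable in time, so $u=0$. This proves (ii). The solutions constructed for different $T$ consequently agree, which completes (i).

\emph{Smoothness.} If $f_{in}\in\mathcal S$, then by uniqueness the same $f$ satisfies \eqref{reg1} and \eqref{reg2} for all admissible $s$ and $p_k$. Hence $f\in C([0,\infty);\mathcal S)$. By \eqref{Abound}, $Q$ is a continuous bilinear map on $\mathcal S$, so differentiating the equation in time gives (iii).

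\emph{Fisher information.} The functional $I$ is convex and lower semicontinuous on $L^1$. By Lemma~\ref{l:LV}, $I(f_{in})\le\liminf I(f_{in}^\eps)<\infty$. By convexity,
\[
I(f_{in}^\eps)\le4\big\|\na\big(\chi(\eps|z|)\sqrt{f_{in}}\big)\big\|_{L^2}^2\to I(f_{in}).
\]
Theorem~\ref{t:fisher}(i) applied to $f^\eps$ thus gives $I(f(t))\le e^{\delta t}I(f_{in})$. By \eqref{reg1} and uniqueness we may restart from any time, which proves (iv). \qed

\begin{rem}\label{r:dt}
Estimate \eqref{reg1} contains the first two bounds of \cite[Theorem 6.1]{GGPTZ}. The third bound there is our estimate on $\pa_tf$ without the factor $\bk v^{-(\gamma+2)_+}$. The two agree when $\gamma\le-2$. For $\gamma>-2$, the version without the factor follows from Theorem~\ref{t:gwp} if the datum has $\gamma+2$ more powers of weight. Otherwise it can fail.

To see this, let $s=2$, $R_n=4^n$ and $L_n=e^{R_n}$. Let $\phi\ge0$ be a nonzero smooth function supported in the unit ball of $\R^6$, and let $f_{in}$ be the even part in $v$ of
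\[
\sum_{n\ge1}n^{-1}R_n^{-p_2}L_n^{-2}\,\phi(x,v-R_ne_1)\big(1+\cos(L_nv_2)\big).
\]
Then $\|\pa_{v_2}^2f_{in}\|_{p_2}<\infty$, and all other derivatives of order at most two decay faster than any power. On the $n$-th bump, $n\ge2$, the first bump alone gives $A[f_{in}]_{22}\ge cR_n^{\gamma+2}$. By \eqref{nondiv},
\[
\|Q(f_{in},f_{in})-v\cdot\na_xf_{in}\|_{p_2}=\infty .
\]
Since $\pa_tf$ is continuous in time as a distribution, $\|\pa_tf\|_{p_2}$ is not essentially bounded near $t=0$.
\end{rem}

\appendix

\section{Two functional inequalities}

The first inequality is due to Bakry and \'Emery \cite{BE}. Derivatives and integrals in it are taken on the unit sphere.

\begin{lemma}\label{l:BE}
If $u\in C^3(\Sp)$ and $F=e^u$, then
\[
B:=\int\big(2\Delta u+|\na u|^2\big)\Delta F\ge4\int F|\na u|^2 .
\]
\end{lemma}

\begin{proof}
Let $P$, $X$, $Y$, $Z$ be the integrals against $F$ of $|\na u|^2$, $(\Delta u)^2$, $|\na u|^2\Delta u$, $|\na u|^4$, respectively. Since $\Delta F=F(\Delta u+|\na u|^2)$, we have $B=2X+3Y+Z$. Bochner's formula on $\Sp$ reads
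\[
\Delta|\na u|^2-2\na u\cdot\na\Delta u=2|\na^2u|^2+2|\na u|^2 .
\]
Integrating it against $F$ gives $2\int F|\na^2u|^2=B-2P$. Also
\[
2\int F\,\na^2u(\na u,\na u)=\int\na F\cdot\na|\na u|^2=-Y-Z.
\]
In two dimensions, the tensor $M:=\na^2u+\frac38\na u\otimes\na u$ satisfies $2|M|^2-(\operatorname{tr}M)^2\ge0$. Integrating against $F$,
\[
0\le(B-2P)-\tfrac34(Y+Z)+\tfrac9{32}Z-\big(X+\tfrac34Y+\tfrac9{64}Z\big)=\tfrac12B-2P-\tfrac7{64}Z .\qedhere
\]
\end{proof}

The second is a weighted form of an inequality of Lions and Villani \cite{LV}. Its consequence for the Fisher information is due to Toscani and Villani \cite{TV}.

\begin{lemma}\label{l:LV}
Let $0\le f\in C^2(\R^6)$ have bounded gradient. Then
\[
\big\||\na f|^2/f\big\|_p\le C\big(\|\na f\|_p+\|D^2f\|_p\big).
\]
If $p>3$, the right side also bounds $I(f)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Let $\pa$ be a partial derivative, let $\tau>0$, and set $q:=(\pa f)^2/(f+\tau)$. Then $\|q\|_p<\infty$ and $\pa(q\,\pa f)=3q\,\pa^2f-q^2$. Multiplying by $\bk z^{2p}$ and integrating gives
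\[
\|q\|_p^2=\int q\,\big(3\bk z^{2p}\pa^2f+\pa f\,\pa\bk z^{2p}\big)\le C\|q\|_p\big(\|\pa^2f\|_p+\|\pa f\|_p\big).
\]
Divide by $\|q\|_p$ and let $\tau\to0$. The last claim follows by Cauchy--Schwarz, since $\bk z^{-p}\in L^2(\R^6)$ for $p>3$.
\end{proof}

\end{document}
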